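\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Rat}{\mathcal{R}at}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\pt}{\partial}
\newcommand{\one}{\mathds{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Qb}{\mathbf{Q}}

\begin{document}

\title[An Elementary Proof of GWP for HWM with Rational Data]
{An Elementary Proof of Global Well-Posedness for the Half-Wave Maps
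Equation with Rational Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Lenzmann that the
half-wave maps equation on the real line, with target $\Ss^2$ or any complex
Grassmannian, has a unique global smooth solution for every rational initial
datum. We encode the datum by three matrices $(Z,L,C)$ subject to two
algebraic relations, and we check directly that $Z\mapsto Z+tL$ solves the
equation for all times. No local existence theory, Lax pair, or operator
theory on Hardy spaces is needed.

The same matrices give soliton resolution in every Sobolev norm, with rate
$1/|t|$, for all rational data and without a spectral assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}

The subject of this paper is the energy-critical half-wave maps equation
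\begin{equation}\label{eq:HWM}\tag{HWM}
\pt_t \uu = \uu \times |D|\uu , \qquad \uu:\R\times\R\to\Ss^2 ,
\end{equation}
where $|D|$ is the Fourier multiplier with symbol $|\xi|$. We treat it
through its matrix-valued generalization
\begin{equation}\label{eq:HWMd}\tag{HWM$_d$}
\pt_t \Ub = -\frac{\ii}{2}\,[\Ub,|D|\Ub], \qquad
\Ub:\R\times\R\to\Gr_k(\C^d),
\end{equation}
whose target is the complex Grassmannian
$$
\Gr_k(\C^d)=\{U\in M_d(\C)\mid U^*=U,\ U^2=\one_d,\ \Tr\,U=d-2k\}.
$$
If $\bm\sigma$ is the vector of Pauli matrices, then
$\Ub=\uu\cdot\bm\sigma$ identifies $\Ss^2$ with $\Gr_1(\C^2)$. Since
$[\mathbf a\cdot\bm\sigma,\mathbf b\cdot\bm\sigma]
=2\ii(\mathbf a\times\mathbf b)\cdot\bm\sigma$, equation \eqref{eq:HWM} is
exactly the case $(d,k)=(2,1)$ of \eqref{eq:HWMd}.

Equation \eqref{eq:HWM} comes from long-range spin chains \cite{ZhSt}. Its
traveling waves were classified in \cite{LeSc}, a Lax pair was found in
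\cite{GL18}, and rational solutions with simple poles were related to spin
Calogero--Moser systems in \cite{BKL,Ma,Oh}. G\'erard and Lenzmann
\cite{GL24} then proved that all rational data lead to global solutions.
They later adapted their argument to the torus \cite{GL26a}. The recent
well-posedness results at the energy level on $\R$, due to Tang--Tian
\cite{TaTi} and G\'erard--Lenzmann \cite{GL26b}, use the theorem of
\cite{GL24} as an input and proceed by approximation. Our purpose is to prove
that theorem by linear algebra and one Gr\"onwall estimate.

\subsection*{Global Well-Posedness for Rational Data}

Let $\Rat(\R;\Gr_k(\C^d))$ be the set of maps $\R\to\Gr_k(\C^d)$ with
rational entries. We write $H^s_\bullet(\R;\Gr_k(\C^d))$, or just
$H^s_\bullet$, for the $\Gr_k(\C^d)$-valued elements of
$M_d(\C)\oplus H^s(\R;M_d(\C))$, and we put
$H^\infty_\bullet=\bigcap_{s>0}H^s_\bullet$.

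\begin{thm}[GWP for Rational Data]\label{thm:gwp}
Let $d\ge2$, $0\le k\le d$ and $\Ub_0\in\Rat(\R;\Gr_k(\C^d))$. Then
\eqref{eq:HWMd} has exactly one solution
$\Ub\in C(\R;H^\infty_\bullet(\R;\Gr_k(\C^d)))$ with $\Ub(0)=\Ub_0$.

This solution is rational in $x$ for each $t$. On any interval $I\ni0$, it is
the only solution in $C(I;H^1_\bullet)$ with datum $\Ub_0$.
\end{thm}

\begin{remarks*}
1) The first assertion is \cite[Theorem 1.5]{GL24}. For $(d,k)=(2,1)$ it is
the result for \eqref{eq:HWM} in \cite[Theorem 1.2]{GL24}.

2) The poles of $\Ub_0$ may have any order, and the poles of $\Ub(t)$ may
collide. Neither situation needs separate treatment below.

3) The density of rational maps in the energy space is a separate result of
\cite{GL24}. We neither use nor reprove it.
\end{remarks*}

\subsection*{Soliton Resolution and Non-Turbulence}

The long-time behavior can be read off from the same construction. We call
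$\Qb$ a \emph{traveling wave profile} with velocity $v$ if $\Qb(x-vt)$ solves
\eqref{eq:HWMd}. Let $\Pi_+$ be the orthogonal projection onto the Hardy space
$L^2_+(\R;\C^d)$, and let $T_\Ub g=\Pi_+(\Ub g)$ be the Toeplitz operator on
that space. Its discrete spectrum $\sigma_{\mathrm d}(T_\Ub)$ is the set of
isolated eigenvalues of finite multiplicity.

\begin{thm}[Soliton Resolution and Non-Turbulence]\label{thm:soliton}
Let $\Ub$ be as in Theorem \ref{thm:gwp} and put
$J=\lim_{|x|\to\infty}\Ub_0(x)$. Then $\sigma_{\mathrm d}(T_{\Ub_0})$ consists
of finitely many distinct points $v_1,\dots,v_N\in(-1,1)$. There are
non-constant traveling wave profiles $\Qb_j\in\Rat(\R;\Gr_k(\C^d))$, with
velocity $v_j$ and limit $J$ at infinity, such that
\begin{equation}\label{eq:resolution}
\Big\|\Ub(t)-\sum_{j=1}^N\Qb_j(\cdot-v_jt)+(N-1)J\Big\|_{H^s}
\le\frac{c(\Ub_0,s)}{1+|t|}
\end{equation}
for all $t\in\R$ and $s\ge0$. In particular,
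$\sup_{t\in\R}\|\Ub(t)-J\|_{H^s}<\infty$.

If $v_j$ is a simple eigenvalue, then
\begin{equation}\label{eq:ground}
\Qb_j(x)=J+\frac{A_j}{x-y_j+\ii\delta_j}+\frac{A_j^*}{x-y_j-\ii\delta_j}
\end{equation}
with $y_j\in\R$, $\delta_j>0$ and a rank-one matrix $A_j$ satisfying
$A_j^2=0$. For the target $\Ss^2$, this profile is a ground state.
\end{thm}

\begin{remarks*}
1) When all $v_j$ are simple, this gives \cite[Theorems 1.3 and 1.7]{GL24}.

2) Soliton resolution in the $H^{1/2}$-norm without simplicity, and even
without rationality, is due to G\'erard and Lenzmann
\cite[Theorem 1.5]{GL26b}. For rational data, Theorem \ref{thm:soliton} adds
the higher norms and the rate to that statement. It shows that no rational
solution has unbounded Sobolev norms, a question raised in the third remark
after \cite[Theorem 1.3]{GL24}.
\end{remarks*}

\subsection*{Strategy of Proofs}

The proof in \cite{GL24} first builds local solutions by a quasilinear
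iteration. It then establishes a Lax equation, constructs its unitary
propagator, and derives an explicit formula on the Hardy space in the manner
of \cite{Ge}. A Kronecker-type theorem confines this formula to a
finite-dimensional invariant subspace. Excluding real eigenvalues there gives
a priori bounds, and these allow the local solution to be continued.

We write down the global solution at the outset. The starting observation is
that every rational datum is a conjugate of its value $J$ at infinity,
$$
\Ub_0=\Theta J\Theta^*,\qquad \Theta(x)=\one_d-\ii C(x-Z)^{-1}C^*,
$$
where the matrices $Z$, $C$ and an auxiliary Hermitian matrix $L$ satisfy
$$
Z-Z^*=-\ii C^*C,\qquad ZL-LZ^*=-\ii C^*JC .
$$
This is proved in Section \ref{sec:matrix} by removing poles one at a time.
Both relations are visibly unchanged under $Z\mapsto Z+tL$. The first one
makes $\Theta$ unitary, so the target constraint holds automatically at all
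times. Together they keep the eigenvalues of $Z+tL$ off the real axis and
reduce \eqref{eq:HWMd} to a computation of a few lines. The proof of Theorem
\ref{thm:gwp} ends in Section \ref{sec:gwp}. In Section \ref{sec:soliton} we
obtain Theorem \ref{thm:soliton} by discarding the blocks of $Z$ that connect
different eigenspaces of $L$.

\subsection*{Links to Earlier Work}

No result from the papers cited here is used in the proofs, but several ideas
are borrowed.

The pencil $Z+tL$ is a matrix counterpart of the operator $X^*+tT_{\Ub_0}$ in
the explicit formula of \cite{GL24}, and Lemma \ref{lem:flow} adapts the
argument of \cite[Lemma 6.1]{GL24}. The inner function attached to the Hankel
kernel is mentioned, though not used, in \cite[Section 4]{GL24}. Uniqueness is
proved by the usual energy method, as in \cite[Appendix D]{GL24}. For
$\Ss^2$-valued solutions with simple poles, Ohlmann \cite{Oh} derived a
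resolvent formula with a linear matrix pencil from the pole dynamics of
\cite{BKL,Ma}. Such pencils go back to the projection method for
Calogero--Moser systems \cite{OP,GH}.

The function $\Theta$ is a Liv\v{s}ic characteristic function. Its unitarity
and the product rule \eqref{eq:coupling} are classical \cite{Br}, as is the
role of Lyapunov equations for unitary rational functions \cite{AG}. Splitting
off elementary factors is Potapov's method \cite{Po}; see also \cite{Uh} for
its use with harmonic maps. In Section \ref{sec:soliton}, the expansion in
$1/t$ and Lemma \ref{lem:blocks} are modeled on \cite[Section 7]{GL24}, and
profiles defined by compression to an eigenspace appear in \cite{GL26b}.

What we add is the use of the form $\Theta J\Theta^*$, with the two relations
above, to construct and verify the solution directly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and Notation}\label{sec:prelim}

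Matrices carry the Frobenius norm $|\cdot|$, and a scalar stands for the
corresponding multiple of the identity. We put
$\C_\pm=\{\pm\mathrm{Im}\,z>0\}$ and
$\widehat f(\xi)=\int_\R\eu^{-\ii x\xi}f(x)\,dx$. The space $L^2_\pm$ consists
of the $L^2$-functions whose Fourier transform is supported in
$\{\pm\xi\ge0\}$. The operator $|D|$ annihilates constants.

For $\Ub\in C(I;H^1_\bullet)$, the right-hand side of \eqref{eq:HWMd} lies in
$C(I;L^2)$. Hence any distributional solution in this class satisfies
\begin{equation}\label{eq:C1}
\Ub-\Ub(0)\in C^1(I;L^2).
\end{equation}

We need two facts about $|D|$. First, let $\Fb$ be a rational matrix function
that vanishes at infinity and has all its poles in $\C_-$. Partial fractions
and the formula $(x-z)^{-1}=-\ii\int_0^\infty\eu^{\ii(x-z)\xi}\,d\xi$ for
$z\in\C_-$, together with its $z$-derivatives, show that $\Fb\in L^2_+$ and
$\Fb^*\in L^2_-$. Therefore
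\begin{equation}\label{eq:D}
|D|\Fb=-\ii\pt_x\Fb,\qquad |D|\Fb^*=\ii\pt_x\Fb^* .
\end{equation}
Second, for matrix functions $\Vb\in H^2$ and $\Wb\in H^1$, we have
\begin{equation}\label{eq:comm}
\big\||D|(\Vb\Wb)-\Vb|D|\Wb\big\|_{L^2}\le c\,\|\Vb\|_{H^2}\|\Wb\|_{L^2}.
\end{equation}
Indeed, the function on the left has Fourier transform
$$
\frac1{2\pi}\int_\R(|\xi|-|\eta|)\,\widehat\Vb(\xi-\eta)\widehat\Wb(\eta)\,d\eta .
$$
Now use $||\xi|-|\eta||\le|\xi-\eta|$, Young's inequality, and the
Cauchy--Schwarz bound $\|\xi\widehat\Vb\|_{L^1}\le c\|\Vb\|_{H^2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrix Representation of Rational Maps}\label{sec:matrix}

\subsection*{Admissible Triples}

Fix $J\in\Gr_k(\C^d)$. Let $Z,L\in M_n(\C)$ and $C\in\C^{d\times n}$. We call
$(Z,L,C)$ \emph{admissible} if $\sigma(Z)\subset\C_-$, $L=L^*$, and
\begin{align}
Z-Z^*&=-\ii C^*C, \label{eq:A}\\
ZL-LZ^*&=-\ii C^*JC. \label{eq:B}
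\end{align}
For such a triple and $x\in\R$, we set
$$
R(x)=(x-Z)^{-1},\qquad \Theta(x)=\one_d-\ii CR(x)C^*,\qquad
B=\ii(LC^*-C^*J),
$$
and we say that the triple \emph{generates} the map $\Ub=\Theta J\Theta^*$.
We allow $n=0$, in which case $\Theta\equiv\one_d$ and $\Ub\equiv J$.

\begin{lem}[Key Identities]\label{lem:key}
The map $\Ub$ generated by an admissible triple belongs to
$\Rat(\R;\Gr_k(\C^d))$ and satisfies
\begin{equation}\label{eq:key}
\boxed{\Ub\,CR=CRL-\ii B^*R^*}
\end{equation}
as well as
\begin{equation}\label{eq:split}
\Ub=J+\Fb+\Fb^*\quad\text{with}\quad\Fb=CRB .
\end{equation}
\end{lem}

\begin{proof}
The left-hand sides of \eqref{eq:A} and \eqref{eq:B} equal $(x-Z^*)-(x-Z)$
and $L(x-Z^*)-(x-Z)L$. Since $R^*=(x-Z^*)^{-1}$ for real $x$, we get
\begin{equation}\label{eq:res}
R-R^*=-\ii R^*C^*CR,\qquad RL-LR^*=-\ii RC^*JCR^* .
\end{equation}
The first identity gives
$$
\Theta^*CR=CR+\ii CR^*C^*CR=CR^*,
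$$
and therefore $\Theta^*\Theta=\Theta^*-\ii CR^*C^*=\one_d$. So the rational
map $\Ub$ is pointwise unitarily conjugate to $J$, and it takes values in
$\Gr_k(\C^d)$. The second identity gives
$$
\Ub CR=\Theta JCR^*=JCR^*+C(RL-LR^*)=CRL-\ii B^*R^*,
$$
because $JC-CL=-\ii B^*$. Finally, using this expression for $\Theta JCR^*$,
\begin{align*}
\Ub=\Theta J+\ii(\Theta JCR^*)C^*
&=J-\ii CRC^*J+\ii CRLC^*+B^*R^*C^*\\
&=J+CRB+(CRB)^*. \qedhere
\end{align*}
\end{proof}

\subsection*{Removal of Poles}

We now show that every rational map arises in this way.

\begin{prop}\label{prop:rep}
Every $\Ub\in\Rat(\R;\Gr_k(\C^d))$ is generated by an admissible triple, with
$J=\Ub(\infty)$.
\end{prop}

\begin{proof}
Being bounded on $\R$, the map $\Ub$ has no pole on $\R\cup\{\infty\}$. The
identities $\Ub(z)^2=\one_d$ and $\Ub(\bar z)^*=\Ub(z)$ extend from real to
complex $z$. Let $\nu(\Ub)$ be the sum of the orders of the poles of $\Ub$ in
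$\C_-$, where the order of a pole is the largest order among the entries.

In Steps 1 and 2 we find $Z$ and $C$ such that $\sigma(Z)\subset\C_-$,
\eqref{eq:A} holds, and $\Ub=\Theta J\Theta^*$. We use induction on
$\nu(\Ub)$. If $\nu(\Ub)=0$, then by symmetry $\Ub$ has no poles at all. Thus
$\Ub\equiv J$ and we take $n=0$.

\medskip
\textbf{Step 1 (Lowering the Order of a Pole).}
Let $z\in\C_-$ be a pole of order $m\ge1$. For complex $x$ near $z$, write
$$
(x-z)^m\,\Ub(x)=A+A'(x-z)+O(|x-z|^2).
$$
The square of the left-hand side is $(x-z)^{2m}$, and $2m\ge2$. Hence $A^2=0$
and $A'A=-AA'$. Let $P$ be the orthogonal projection onto $\ran(A)$ and put
$P^\perp=\one_d-P$. Since $A$ vanishes on $\ran(A)$ and $A'$ maps $\ran(A)$
into itself,
\begin{equation}\label{eq:P}
P^\perp A=0,\qquad AP=0,\qquad P^\perp A'P=0 .
\end{equation}
Define
$$
b(x)=\frac{x-\bar z}{x-z},\qquad \theta=P^\perp+bP .
$$
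Then $\theta$ is unitary on $\R$ and $\theta(\infty)=\one_d$. Consequently
$$
\widetilde\Ub:=\theta^{-1}\Ub\theta
=P\Ub P+P^\perp\Ub P^\perp+b^{-1}P\Ub P^\perp+b\,P^\perp\Ub P
$$
belongs to $\Rat(\R;\Gr_k(\C^d))$ and equals $J$ at infinity.

Each of the four terms is $O(|x-z|^{1-m})$ near $z$. For the first two, this
holds because $PAP=P^\perp AP^\perp=0$. For the third, it holds because
$b^{-1}$ vanishes at $z$. For the fourth, \eqref{eq:P} gives
$P^\perp\Ub P=O(|x-z|^{2-m})$, while the pole of $b$ is simple. At all other
points of $\C_-$, both $\theta$ and $\theta^{-1}$ are holomorphic. Thus
$\nu(\widetilde\Ub)<\nu(\Ub)$.

\medskip
\textbf{Step 2 (Construction of $Z$ and $C$).}
Let $\delta=-\mathrm{Im}\,z>0$ and let $e_1,\dots,e_r$ be an orthonormal basis
of $\ran(A)$. Put $Z_1=z\one_r$ and
$C_1=\sqrt{2\delta}\,(e_1,\dots,e_r)\in\C^{d\times r}$. Then
$C_1^*C_1=2\delta\one_r$ and $C_1C_1^*=2\delta P$. So $(Z_1,C_1)$ satisfies
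\eqref{eq:A}, and
$$
\theta=\one_d-\ii C_1R_1C_1^*,\qquad R_1=(x-Z_1)^{-1}.
$$
The induction hypothesis provides a pair $(Z_2,C_2)$ for $\widetilde\Ub$, with
associated functions $R_2$ and $\Theta_2$. We set
\begin{equation}\label{eq:coupling}
Z=\begin{pmatrix}Z_1&-\ii C_1^*C_2\\0&Z_2\end{pmatrix},\qquad
C=\begin{pmatrix}C_1&C_2\end{pmatrix}.
\end{equation}
Then $\sigma(Z)=\{z\}\cup\sigma(Z_2)\subset\C_-$, and \eqref{eq:A} holds block
by block. The resolvent $R$ is block upper triangular, with diagonal blocks
$R_1,R_2$ and corner $-\ii R_1C_1^*C_2R_2$. Hence
$$
\Theta=(\one_d-\ii C_1R_1C_1^*)(\one_d-\ii C_2R_2C_2^*)=\theta\Theta_2 ,
$$
and $\Theta J\Theta^*=\theta\widetilde\Ub\theta^*=\Ub$ on $\R$. This closes
the induction.

\medskip
\textbf{Step 3 (Construction of $L$).}
Since $\sigma(Z)\subset\C_-$, the Hermitian matrix
$Y(\tau)=\eu^{-\ii\tau Z}C^*JC\,\eu^{\ii\tau Z^*}$ decays exponentially as
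$\tau\to+\infty$. Put $L=\int_0^\infty Y(\tau)\,d\tau$. Integrating
$ZY-YZ^*=\ii Y'$ over $(0,\infty)$ gives \eqref{eq:B}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global Well-Posedness for Rational Data}\label{sec:gwp}

We first check that the motion $Z\mapsto Z+tL$ never leaves the set of
admissible triples.

\begin{lem}\label{lem:flow}
If $(Z,L,C)$ is admissible, then so is $(Z+tL,L,C)$ for every $t\in\R$.
\end{lem}

\begin{proof}
Since $L=L^*$, relations \eqref{eq:A} and \eqref{eq:B} hold for $Z_t=Z+tL$.
Let $\lambda$ be an eigenvalue of $Z_t$ with eigenspace $\mathcal E$. By
\eqref{eq:A},
\begin{equation}\label{eq:dissip}
2\,(\mathrm{Im}\,\lambda)\,|f|^2=-|Cf|^2\quad\text{for }f\in\mathcal E .
\end{equation}
Suppose that $\lambda\notin\C_-$. Then $\lambda$ is real and $Cf=0$ for all
$f\in\mathcal E$. For such $f$, relation \eqref{eq:A} gives
$Z_t^*f=\lambda f$, and then \eqref{eq:B} gives $Z_tLf=\lambda Lf$. So $L$
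maps $\mathcal E$ into itself, and there is $f\in\mathcal E\setminus\{0\}$
with $Lf=vf$ for some $v\in\R$. But then $Zf=(\lambda-tv)f$, which contradicts
$\sigma(Z)\subset\C_-$.
\end{proof}

\begin{prop}[Explicit Solution]\label{prop:solution}
Let $(Z,L,C)$ be admissible and let $\Ub(t)$ be the map generated by
$(Z+tL,L,C)$. Then $\Ub-J\in C^\infty(\R;H^s)$ for all $s\ge0$, and $\Ub$
solves \eqref{eq:HWMd} on $\R\times\R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flow}, we may apply Lemma \ref{lem:key} at each time, with
$$
R=R(t,x)=(x-Z-tL)^{-1}
$$
and with $B$ and $C$ independent of $t$.

\medskip
\textbf{Step 1 (Regularity).}
For $t$ in a compact interval we have $|R(t,x)|\le c/(1+|x|)$. This follows
from continuity for bounded $x$ and from the Neumann series for large $|x|$.
Since
$$
\pt_xR=-R^2,\qquad \pt_tR=RLR,
$$
every derivative of $R$ obeys a bound of the same form. Hence
$R\in C^\infty(\R;H^s)$, and by \eqref{eq:split} the same is true of $\Ub-J$.

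\medskip
\textbf{Step 2 (The Equation).}
Put $\Gb=-\pt_x\Fb=CR^2B$. By \eqref{eq:split} and \eqref{eq:D}, we have
$|D|\Ub=\ii(\Gb-\Gb^*)$. Differentiating $\Ub^2=\one_d$ in $x$ gives
$\Ub\Gb^*+\Gb\Ub=-(\Ub\Gb+\Gb^*\Ub)$. Thus
$$
-\frac{\ii}{2}[\Ub,|D|\Ub]
=\frac12\big(\Ub\Gb+\Gb^*\Ub-\Ub\Gb^*-\Gb\Ub\big)=\Ub\Gb+(\Ub\Gb)^* .
$$
Multiplying \eqref{eq:key} by $RB$ on the right, we find
$$
\Ub\Gb=CRLRB-\ii(RB)^*(RB)=\pt_t\Fb-\ii(RB)^*(RB).
$$
The last term is skew-Hermitian. Therefore
$$
\Ub\Gb+(\Ub\Gb)^*=\pt_t\Fb+\pt_t\Fb^*=\pt_t\Ub ,
$$
which is \eqref{eq:HWMd}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:gwp}}

By Proposition \ref{prop:rep}, the datum $\Ub_0$ is generated by an admissible
triple. Proposition \ref{prop:solution} then gives a global solution
$\Ub\in C(\R;H^\infty_\bullet)$ with $\Ub(0)=\Ub_0$, and it is rational in
$x$.

For uniqueness, let $\widetilde\Ub\in C(I;H^1_\bullet)$ be a solution with the
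same datum. By \eqref{eq:C1}, the Hermitian matrix function
$\Wb=\Ub-\widetilde\Ub$ lies in $C^1(I;L^2)$. In particular its constant part
vanishes, so $\Wb(t)\in H^1$. It satisfies
$$
\pt_t\Wb=-\frac{\ii}{2}[\Ub,|D|\Wb]-\frac{\ii}{2}[\Wb,|D|\widetilde\Ub].
$$
We have $\Tr(\Wb[\Wb,X])=0$ for any matrix $X$. Using cyclicity of the trace
and the symmetry of $|D|$, we obtain
\begin{align*}
\frac{d}{dt}\|\Wb\|_{L^2}^2
&=-\ii\int_\R\Tr\big(\Wb\Ub\,|D|\Wb-(|D|\Wb)\,\Ub\Wb\big)\,dx\\
&=\ii\int_\R\Tr\Big(\Wb\big(|D|(\Ub\Wb)-\Ub|D|\Wb\big)\Big)\,dx .
\end{align*}
In the last integral we may replace $\Ub$ by $\Ub-J$, since $J$ is constant.
By \eqref{eq:comm},
$$
\Big|\frac{d}{dt}\|\Wb\|_{L^2}^2\Big|\le c\,\|\Ub(t)-J\|_{H^2}\|\Wb\|_{L^2}^2 .
$$
As $\Wb(0)=0$, Gr\"onwall's inequality yields $\Wb=0$ on $I$. This proves
Theorem \ref{thm:gwp}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soliton Resolution and Non-Turbulence}\label{sec:soliton}

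Let $(Z,L,C)$ be an admissible triple generating $\Ub_0$. The case $n=0$ is
trivial, so we assume $n\ge1$. A unitary change of basis in $\C^n$ affects
neither admissibility nor the solution. We may therefore assume that
$$
L=\mathrm{diag}(v_1\one_{n_1},\dots,v_p\one_{n_p})
$$
with distinct real numbers $v_1,\dots,v_p$. Let $Z_{jl}$ be the corresponding
blocks of $Z$, and let $C_j$ be the block columns of $C$. The block rows of
$B$ are then $B_j=\ii C_j^*(v_j-J)$.

\subsection*{Profiles and Velocities}

Each diagonal block produces a traveling wave.

\begin{lem}\label{lem:blocks}
For $1\le j\le p$, the triple $(Z_{jj},v_j\one_{n_j},C_j)$ is admissible. The
map it generates,
$$
\Qb_j=J+\Fb_j+\Fb_j^*,\qquad \Fb_j(x)=C_j(x-Z_{jj})^{-1}B_j ,
$$
is a traveling wave profile with velocity $v_j$. Moreover,
\begin{equation}\label{eq:BC}
B_jC_j=0,\qquad B_jB_j^*=(1-v_j^2)\,C_j^*C_j .
\end{equation}
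\end{lem}

\begin{proof}
The two relations required of the triple are the diagonal blocks of
\eqref{eq:A} and \eqref{eq:B}. Comparing them gives
$C_j^*JC_j=v_jC_j^*C_j$, which implies \eqref{eq:BC} since $J^2=\one_d$.

Suppose that $Z_{jj}f=\lambda f$ with $f\ne0$ and $\lambda\notin\C_-$. As in
\eqref{eq:dissip}, we get $C_jf=0$. Regard $f$ as a vector in
$\ker(L-v_j)\subset\C^n$, so that $Cf=0$. Then \eqref{eq:A} gives $Z^*f=Zf$,
and \eqref{eq:B} gives $LZf=v_jZf$. So $Zf\in\ker(L-v_j)$, which means that
$Zf=Z_{jj}f=\lambda f$. This contradicts $\sigma(Z)\subset\C_-$, and the
triple is admissible.

By Proposition \ref{prop:solution}, the maps generated by
$(Z_{jj}+tv_j,v_j\one_{n_j},C_j)$ form a solution. These maps are
$\Qb_j(x-v_jt)$.
\end{proof}

The next lemma serves only to express the velocities in terms of $T_{\Ub_0}$.

\begin{lem}\label{lem:toeplitz}
We have $\sigma(L)\subset[-1,1]$ and
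$\sigma_{\mathrm d}(T_{\Ub_0})=\sigma(L)\cap(-1,1)$, with equal
multiplicities.
\end{lem}

\begin{proof}
Write $T=T_{\Ub_0}$, a self-adjoint operator with $\|T\|\le1$. With
$R=(x-Z)^{-1}$, define $\Gamma:\C^n\to L^2_+(\R;\C^d)$ by $\Gamma f=CRf$. If
$\Gamma f=0$, then \eqref{eq:res} gives $Rf=R^*f\in L^2_+\cap L^2_-=\{0\}$. So
$\Gamma$ is injective. By \eqref{eq:key}, we have $T\Gamma=\Gamma L$. Thus
$\ran(\Gamma)$ reduces $T$, and the restriction of $T$ to it is similar to
$L$.

Next, let $h(x)=a/(x-w)$ with $a\in\C^d$ and $w\in\C_+$. By Cauchy's formula,
these functions span a dense subspace of $L^2_-$. From \eqref{eq:split} we get
$$
\Pi_+(\Ub_0h)=\frac{\Fb(x)-\Fb(w)}{x-w}\,a=-CR(x)(w-Z)^{-1}Ba\in\ran(\Gamma).
$$
So if $g\in L^2_+$ is orthogonal to $\ran(\Gamma)$, then
$\langle\Ub_0g,h\rangle=\langle g,\Pi_+(\Ub_0h)\rangle=0$ for all such $h$.
Hence $Tg=\Ub_0g$ and $T^2g=g$. The spectrum of $T$ on $\ran(\Gamma)^\perp$ is
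therefore contained in $\{\pm1\}$.

Finally, suppose that $Tg=\pm g$ with $g\ne0$. Since
$\|\Ub_0g\|_{L^2}=\|g\|_{L^2}$, we must have $\Ub_0g=\pm g$. The linearly
independent functions $\eu^{\ii\eta x}g$ with $\eta\ge0$ then lie in the same
eigenspace of $T$. Thus $\pm1\notin\sigma_{\mathrm d}(T)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:soliton}}

It suffices to treat $s\ge1$, so that $H^s(\R;M_n(\C))$ is an algebra.

\medskip
\textbf{Step 1 (Asymptotics).}
Let $Z_{\mathrm d}=\mathrm{diag}(Z_{11},\dots,Z_{pp})$ and
$$
R_{\mathrm d}(t,x)=(x-Z_{\mathrm d}-tL)^{-1}.
$$
The diagonal blocks of $R_{\mathrm d}(t)$ are translates of the functions
$(x-Z_{jj})^{-1}$, which lie in $H^s$ by Lemma \ref{lem:blocks}. Hence
$\|R_{\mathrm d}(t)\|_{H^s}$ is finite and independent of $t$.

Define a matrix $K$ by $K_{jj}=0$ and $K_{jl}=Z_{jl}/(v_l-v_j)$ for $j\ne l$,
so that $[L,K]=Z_{\mathrm d}-Z$. With $S=\one_n+t^{-1}K$, we find
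$$
(Z+tL)S-S(Z_{\mathrm d}+tL)=t^{-1}(ZK-KZ_{\mathrm d}).
$$
For large $|t|$, it follows that $S^{-1}(Z+tL)S=Z_{\mathrm d}+tL+M$ with a
matrix $M=O(|t|^{-1})$ independent of $x$. Thus $R=(x-Z-tL)^{-1}$ satisfies
$$
S^{-1}RS=\sum_{q=0}^\infty(R_{\mathrm d}M)^qR_{\mathrm d},
$$
where the series converges in $H^s$ for large $|t|$. Since
$S^{\pm1}=\one_n+O(|t|^{-1})$, we obtain
$\|R(t)-R_{\mathrm d}(t)\|_{H^s}=O(|t|^{-1})$. Now
$CR_{\mathrm d}B=\sum_j\Fb_j(x-v_jt)$, so \eqref{eq:split} gives
\begin{equation}\label{eq:asym}
\Big\|\Ub(t)-J-\sum_{j=1}^p\big(\Qb_j(\cdot-v_jt)-J\big)\Big\|_{H^s}
\le\frac{c}{1+|t|}
\end{equation}
for large $|t|$. By continuity in $t$, this holds for all $t\in\R$ with a
larger constant.

\medskip
\textbf{Step 2 (Description of the Profiles).}
If $v_j=\pm1$, then $B_j=0$ by \eqref{eq:BC}, so $\Qb_j\equiv J$ and the term
drops out of \eqref{eq:asym}. By Lemma \ref{lem:toeplitz}, the remaining
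$v_j$ are exactly the points of $\sigma_{\mathrm d}(T_{\Ub_0})$. After
relabeling, \eqref{eq:asym} becomes \eqref{eq:resolution}. For $|v_j|<1$, the
same lemma applied to the triple generating $\Qb_j$ shows that $v_j$ is an
eigenvalue of $T_{\Qb_j}$. Since $T_J^2$ is the identity, $\Qb_j$ is not
constant.

Suppose now that $v_j\in\sigma_{\mathrm d}(T_{\Ub_0})$ is simple, so that
$n_j=1$. Then $Z_{jj}=y_j-\ii\delta_j$ with $\delta_j>0$ and
$|C_j|^2=2\delta_j$. This gives \eqref{eq:ground} with $A_j=C_jB_j$, the
product of a column and a row. By \eqref{eq:BC}, we have $A_j^2=0$ and
$|A_j|^2=4\delta_j^2(1-v_j^2)>0$.

For the target $\Ss^2$, write $\Qb_j=\mathbf q_j\cdot\bm\sigma$. The energy of
$\mathbf q_j$ is
$$
\frac12\|\mathbf q_j\|_{\dot H^{1/2}}^2=\frac12\|\Fb_j\|_{\dot H^{1/2}}^2
=\pi|A_j|^2\int_0^\infty\xi\,\eu^{-2\delta_j\xi}\,d\xi=\pi(1-v_j^2).
$$
This is the value that defines the ground states of velocity $v_j$ in
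\cite{LeSc,GL24}. This proves Theorem \ref{thm:soliton}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AG} D.~Alpay and I.~Gohberg, \emph{Unitary rational matrix
functions}, in: Topics in Interpolation Theory of Rational Matrix-valued
Functions, Oper. Theory Adv. Appl. 33, Birkh\"auser, 1988, 175--222.

\bibitem{BKL} B.~K.~Berntson, R.~Klabbers and E.~Langmann,
\emph{Multi-solitons of the half-wave maps equation and Calogero--Moser
spin-pole dynamics}, J. Phys. A 53 (2020), 505702.

\bibitem{Br} M.~S.~Brodski\u{\i}, \emph{Triangular and Jordan Representations
of Linear Operators}, Transl. Math. Monogr. 32, Amer. Math. Soc., 1971.

\bibitem{Ge} P.~G\'erard, \emph{An explicit formula for the Benjamin--Ono
equation}, Tunis. J. Math. 5 (2023), 593--603.

\bibitem{GL18} P.~G\'erard and E.~Lenzmann, \emph{A Lax pair structure for the
half-wave maps equation}, Lett. Math. Phys. 108 (2018), 1635--1648.

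\bibitem{GL24} P.~G\'erard and E.~Lenzmann, \emph{Global well-posedness and
soliton resolution for the half-wave maps equation with rational data},
arXiv:2412.03351.

\bibitem{GL26a} P.~G\'erard and E.~Lenzmann, \emph{The half-wave maps equation
on $\mathbb T$: Global well-posedness in $H^{1/2}$ and almost periodicity},
arXiv:2602.20895.

\bibitem{GL26b} P.~G\'erard and E.~Lenzmann, \emph{The half-wave maps equation
on the real line: Global well-posedness in energy space and soliton
resolution}, arXiv:2612.31120.

\bibitem{GH} J.~Gibbons and T.~Hermsen, \emph{A generalisation of the
Calogero--Moser system}, Phys. D 11 (1984), 337--348.

\bibitem{LeSc} E.~Lenzmann and A.~Schikorra, \emph{On energy-critical
half-wave maps into $\Ss^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{Ma} Y.~Matsuno, \emph{Integrability, conservation laws and solitons
of a many-body dynamical system associated with the half-wave maps equation},
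Phys. D 430 (2022), 133080.

\bibitem{Oh} G.~Ohlmann, \emph{Half-wave maps: Explicit formulas for rational
functions with simple poles}, arXiv:2412.00910.

\bibitem{OP} M.~A.~Olshanetsky and A.~M.~Perelomov, \emph{Classical integrable
finite-dimensional systems related to Lie algebras}, Phys. Rep. 71 (1981),
313--400.

\bibitem{Po} V.~P.~Potapov, \emph{The multiplicative structure of
$J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) 15 (1960),
131--243.

\bibitem{TaTi} F.~Tang and S.-F.~Tian, \emph{Sharp well-posedness and soliton
resolution for the half-wave maps equation in $H^{1/2}_\bullet$},
arXiv:2610.36676.

\bibitem{Uh} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\bibitem{ZhSt} T.~Zhou and M.~Stone, \emph{Solitons in a continuous classical
Haldane--Shastry spin chain}, Phys. Lett. A 379 (2015), 2817--2825.

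\end{thebibliography}

\end{document}
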